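\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{mainagain}{Theorem 1}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}

\allowdisplaybreaks

\title{De Bruijn Covering Codes of\\ Asymptotically Optimal Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A de Bruijn covering code is a cyclic $q$-ary string whose windows of length $n$ form a covering code of radius $R$. We prove that, for every $q$ and every $R=o(\sqrt{n/\log n})$, the shortest such string has length asymptotic to the size of the smallest unrestricted covering code. When $q$ is a prime power and $R$ is fixed, we also show that the ratio of either quantity to the sphere-covering bound converges as $n\to\infty$. The limit is $1$ for $R=1$, and also for $q=R=2$. Finally, the ratio is $O(R\log 2R)$ uniformly for all $R\le\gamma n$, where $\gamma<1-1/q$.
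\end{abstract}

\section{Introduction} \label{sec:intro}

Let $\Sigma$ be an alphabet of $q\ge2$ symbols. A set $\mathcal{C}\subset\Sigma^n$ is a covering code of radius $R$ if each word of $\Sigma^n$ is within Hamming distance $R$ of $\mathcal{C}$. We write $K_q(n,R)$ for the least size of such a set. Following Chung and Cooper \cite{CC04}, a cyclic string over $\Sigma$ is an $(n,R,q)$-\textit{de Bruijn covering code}, or a \textit{covering sequence}, if its windows of $n$ consecutive symbols form a covering code of radius $R$. Its least possible length is denoted by $M(n,R,q)$. Counting windows, and then counting the words that each window covers, gives
$$
M(n,R,q)\ \ge\ K_q(n,R)\ \ge\ \frac{q^n}{V(n,R)},\qquad V(n,R)=\sum_{j=0}^R\binom nj(q-1)^j .
$$

\noindent Question: How much is lost by requiring the codewords to be the windows of one string? That is, how large is $M(n,R,q)/K_q(n,R)$?\\

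For example, the Hamming code gives $K_2(7,1)=16$, whereas $M(7,1,2)=22$ \cite{CC04}. On the other hand, de Bruijn cycles show that nothing is lost when $R=0$.

For fixed $R$ and a prime power $q$, Chung and Cooper proved that $M(n,R,q)$ exceeds the sphere-covering bound $q^n/V(n,R)$ by a factor of at most $(R+1+o(1))\log n$. Vu \cite{Vu05} obtained a factor $O(\log n)$ for all alphabets. The logarithm was removed recently by Ta and Vu \cite{TV26}, whose explicit construction gives
\begin{equation} \label{eq:tv}
M(n,R,q)\le\left(\frac{2q^R(q-1)^RR^{R+1}}{R!}+o(1)\right)\frac{q^n}{V(n,R)} .
\end{equation}
Smaller constants are known at special lengths. For $R=1$, Chee, Etzion, Ta and Vu \cite{CETV25} reach $5/4$ when $q=2$ and $n=2^r$, and Etzion \cite{Etz26} reaches $q/(q-1)$ at the lengths of the $q$-ary Hamming codes. For fixed $q$ and $R$, each of these bounds loses a constant factor against $K_q(n,R)$. We show that no such loss is necessary, even when $R$ grows.

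\begin{theorem} \label{thm:main} Fix any $q\ge2$. Uniformly for $1\le R\le\sqrt{n/\log n}$,
$$
M(n,R,q)\le\left(1+O\!\left((R+\log n)\sqrt{\frac{\log n}{n}}\right)\right)K_q(n,R).
$$
In particular, $M(n,R,q)=(1+o(1))K_q(n,R)$ whenever $R=o(\sqrt{n/\log n})$.
\end{theorem}

The asymptotics of $M(n,R,q)$ are therefore those of $K_q(n,R)$. It is a long-standing conjecture that $K_q(n,R)\sim q^n/V(n,R)$ for fixed $R$, at least when $q=2$; see \cite{CHLL97,KSV03}. Kabatyanskii and Panchenko \cite{KP88} proved this for $R=1$ and prime powers $q$. For $q=R=2$, Struik \cite{Str94} proved it along a sparse sequence of lengths. Our second result shows that a sparse sequence of lengths is always enough.

\begin{theorem} \label{thm:limit} Fix a prime power $q$ and an integer $R\ge1$. The limits
$$
\lim_{n\to\infty}\frac{M(n,R,q)V(n,R)}{q^n}\qquad\text{and}\qquad\lim_{n\to\infty}\frac{K_q(n,R)V(n,R)}{q^n}
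$$
exist and have the same finite value $\mu_q(R)$. Moreover $\mu_q(1)=1$ and $\mu_2(2)=1$, so that, as $n\to\infty$ through all integers,
$$
M(n,1,q)\sim\frac{q^n}{(q-1)n}\qquad\text{and}\qquad M(n,2,2)\sim\frac{2^{n+1}}{n^2}.
$$
\end{theorem}

To our knowledge, the existence of the limit for $R\ge2$, and its value for $q=R=2$, are new for ordinary covering codes as well. We do not determine $\mu_q(R)$ in the other cases. We can, however, replace the factor $\log n$ of \cite{CC04} by a multiple of $\log 2R$, for radii up to linear size.

\begin{theorem} \label{thm:range} Fix $q\ge2$ and $0<\gamma<1-1/q$. There is a constant $C$ such that $M(n,R,q)\le C R\log(2R)\,q^n/V(n,R)$ for all $n$ and all $1\le R\le\gamma n$.
\end{theorem}

In Section \ref{sec:prelim} we show how to join cyclic words cheaply and recall a device for completing partial coverings. Theorem \ref{thm:main} is proved in Section \ref{sec:main} and Theorem \ref{thm:limit} in Section \ref{sec:limit}. Section \ref{sec:bounds} proves Theorem \ref{thm:range} and tabulates the resulting constants, and Section \ref{sec:remarks} describes what remains open.

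\section{Preliminaries} \label{sec:prelim}

The alphabet is $\Sigma=\Z/q\Z$, except in Section \ref{sec:limit}, where it is $\F_q$. Logarithms are natural, and implied constants may depend on $q$. For $A\subset\Sigma^n$, let $\nu(A)=|A|/q^n$, and let $N_R(A)$ be the set of words within distance $R$ of $A$. Coordinates are indexed by $\Z/n\Z$, and $\sigma$ is the rotation $(\sigma x)_i=x_{i+1}$. If the windows of a non-cyclic string form a covering code, then the same string, read cyclically, is a de Bruijn covering code. So it is enough to construct non-cyclic strings.

We use two standard tail bounds \cite{Hoe63,AS00}. If $Y$ is a sum of $\ell$ independent $\{0,1\}$-valued variables and $u\ge0$, then each of $\Pr[Y\ge\E Y+u]$ and $\Pr[Y\le\E Y-u]$ is at most $e^{-2u^2/\ell}$ (Hoeffding), and $\Pr[Y\le\E Y/2]\le e^{-\E Y/8}$ (Chernoff). Hoeffding's bound also holds when $Y$ counts the marked objects in a sample of size $\ell$ drawn without replacement.

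All rotations of one word can be displayed with $2n-1$ symbols. Concatenating such strings, with whatever overlaps are available, is the cycle-merging method of \cite{CETV25,Etz26}. Without overlaps it wastes a factor of $2$. The next result shows that every sufficiently large set of words has enough overlaps to remove this factor.

\begin{prop} \label{prop:join} Let $X\subset\Sigma^n$ and $1\le m\le n$. There is a string of length at most
$$
(n+m+1)|X|+2n^3q^{n-m}
$$
in which every rotation of every word of $X$ appears as a window.
\end{prop}
\begin{proof} For $1\le j<n$, let $I_j=\{jm,\ldots,jm+m-1\}\subset\Z/n\Z$, and call two words \textit{$j$-equivalent} if they agree outside $I_j$. A \textit{chain} is a list $x^1,\ldots,x^n$ of distinct words such that $x^j$ and $x^{j+1}$ are $j$-equivalent for each $j<n$.

First, we claim that any set $Y$ of at least $n^2q^{n-m}$ words contains a chain. As long as some class of one of the $n-1$ equivalence relations contains between $1$ and $n-1$ remaining words of $Y$, delete those words. There are $(n-1)q^{n-m}$ classes in all, and each is emptied in this way at most once. Hence fewer than $|Y|$ words are deleted. At the end, each surviving word has at least $n$ surviving words in its $j$-class, for every $j$. Starting from any survivor $x^1$, we may therefore choose $x^2,\ldots,x^n$ in turn, without repetition.

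Next, we write out a chain as a string. Extend each $x^j$ periodically to $\Z$, and consider the integer intervals
$$
P_j=\big[(j-1)(n+m)+m,\ j(n+m)+n\big),\qquad 1\le j\le n .
$$
Only consecutive intervals can meet. The set $P_j\cap P_{j+1}$ consists of the integers $j(n+m)+i$ with $m\le i<n$. Their residues modulo $n$ lie outside $I_j$, so $x^j$ and $x^{j+1}$ agree there. Thus there is a string on $\bigcup_jP_j=[m,n(n+m)+n)$ which equals $x^j$ on $P_j$ for every $j$. Its length is at most $n(n+m+1)$. Since $|P_j|=2n$, it contains all rotations of each $x^j$.

Now remove chains from $X$ until fewer than $n^2q^{n-m}$ words remain. Concatenate the strings of these chains, of which there are at most $|X|/n$, and append $2n-1$ symbols for each remaining word.
\end{proof}

The rest of this section concerns ordinary codes and follows Krivelevich, Sudakov and Vu \cite{KSV03}. We include the proofs because we need a bound that is uniform in $R$. For given $q$ and $R$, write
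$$
\kappa(n)=K_q(n,R)V(n,R)/q^n .
$$

\begin{lemma} \label{lem:patch} Let $n=n_1+n_2$, and suppose $X\subset\Sigma^{n_1}$ satisfies $\nu(N_R(X))\ge1-\delta$. Then
$$
\kappa(n)\le\nu(X)V(n,R)+\delta\,\frac{V(n,R)}{V(n_2,R)}\,\kappa(n_2).
$$
Furthermore, for every $\tau>0$ there is such an $X$ with $\delta=e^{-\tau}$ and $|X|\le\tau q^{n_1}/V(n_1,R)+1$.
\end{lemma}
\begin{proof} Let $U$ be the complement of $N_R(X)$, and let $\mathcal{C}$ be an optimal covering code of length $n_2$ and radius $R$. Then $(X\times\Sigma^{n_2})\cup(U\times\mathcal{C})$ is a covering code of radius $R$, which gives the inequality. For the last statement, choose $\lceil\tau q^{n_1}/V(n_1,R)\rceil$ words independently and uniformly. Each word of $\Sigma^{n_1}$ is left uncovered with probability at most $e^{-\tau}$.
\end{proof}

\begin{cor} \label{cor:ksv} Uniformly for $n\ge R\ge1$, we have $\kappa(n)=O(R\log2R)$.
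\end{cor}
\begin{proof} Take the random set above in $\Sigma^n$, with $\tau=\log V(n,R)$, and add all uncovered words. This gives $\kappa(n)\le\log V(n,R)+2$. Since $V(n,R)\le(eqn/R)^R$, the claim holds for $n<8R^2$.

For $n\ge8R^2$, put $n_2=\lfloor n/(2R)\rfloor$ and $n_1=n-n_2$. Comparing binomial coefficients term by term shows that
$$
\frac{V(n,R)}{V(n',R)}\le\left(\frac{n-R}{n'-R}\right)^R\qquad\text{for }R<n'\le n .
$$
We have $n_2-R\ge n/(4R)$ and $(n_1-R)/(n-R)\ge1-4/(7R)$. So this ratio is at most $(4R)^R$ for $n'=n_2$, and at most $7/3$ for $n'=n_1$. With $\tau=R\log(4R)+\log2$, Lemma \ref{lem:patch} yields $\kappa(n)\le3(\tau+1)+\kappa(n_2)/2$. Induction on $n$ finishes the proof.
\end{proof}

\section{The Main Result} \label{sec:main}

In view of Proposition \ref{prop:join}, we need about $K_q(n,R)/n$ words whose rotations cover $\Sigma^n$. An optimal code need not have any symmetry, so we keep only the part of it that covers a fundamental domain for the rotations. This is efficient provided the domain has a small boundary, much like the base of a Rokhlin tower in ergodic theory. Put
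$$
\eta=(R+\log n)\sqrt{\frac{\log n}{n}} .
$$

\begin{prop} \label{prop:domain} If $n$ is sufficiently large and $1\le R\le\sqrt{n/\log n}$, there is a set $A\subset\Sigma^n$ which contains a rotation of every word and satisfies
$$
\nu(N_R(A))\le\frac{1+O(\eta)}{n}.
$$
\end{prop}
\begin{proof} We begin by choosing a reference word $a\in\Sigma^n$. For $x\in\Sigma^n$ and a nonzero $t\in\Z/n\Z$, let
$$
D_t(x)=\{i:\ a_i\ne a_{i+t}\text{ and }x_i\ne a_i\}.
$$
Call $x$ \textit{typical} if $|D_t(x)|\ge n/24$ for all $t\ne0$. Suppose for the moment that $a$ and $x$ are independent and uniform. The permutation $i\mapsto i+t$ has no fixed points, so there are $\ell\ge n/3$ disjoint pairs of the form $(i,i+t)$. For the first members $i$ of these pairs, the events $i\in D_t(x)$ are independent, and each has probability $(1-1/q)^2\ge1/4$. By Hoeffding's bound, $\Pr[|D_t(x)|<n/24]\le e^{-\ell/32}\le e^{-n/96}$. We may therefore fix $a$ so that the fraction of atypical words is at most $ne^{-n/96}$.

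Let $F_t(x)$ be the number of coordinates in which $x$ agrees with $\sigma^ta$, and define
$$
A_u=\{x:\ F_0(x)-F_t(x)\ge u\text{ for all }t\ne0\}.
$$
Note that $F_t(\sigma^sx)=F_{t-s}(x)$. If $t$ maximizes $F_t(x)$, then $\sigma^{-t}x\in A_0$, so $A=A_0$ contains a rotation of every word. For $x\in\sigma^sA_1$ the maximum is attained only at $t=s$. Hence the $n$ sets $\sigma^sA_1$ are disjoint, and $\nu(A_1)\le1/n$. Changing one symbol changes each $F_t$ by at most $1$, so $N_R(A)\subset A_{-2R}$. It remains to compare $A_{-2R}$ with $A_1$, which we do by moving a random word slightly towards $a$.

Put $k=600(R+\log n)$ and $\rho=k/n$, so that $\rho<1$ for large $n$. Choose $x$ uniformly. Independently, form a set $T$ by including each coordinate with probability $\rho$. Let $y$ agree with $a$ on $T$ and with $x$ elsewhere. Replacing $x_i$ by $a_i$ never decreases $F_0-F_t$, and it increases $F_0-F_t$ by at least $1$ if $i\in D_t(x)$. Therefore
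$$
F_0(y)-F_t(y)\ge F_0(x)-F_t(x)+|T\cap D_t(x)|.
$$
Given a typical $x$, the last term is binomial with mean at least $25(R+\log n)$. By Chernoff's bound, it is at most $2R$ with probability at most $n^{-3}$. So if $x$ is typical and lies in $A_{-2R}$, then $y\in A_1$ with probability at least $1-n^{-2}$. It follows that
\begin{equation} \label{eq:push}
\nu(A_{-2R})\le\Pr[y\in A_1]+n^{-2}+ne^{-n/96}.
\end{equation}

The coordinates of $y$ are independent. The $i^{\textrm{th}}$ one equals $a_i$ with probability $(1+(q-1)\rho)/q$, and equals each other symbol with probability $(1-\rho)/q$. Thus, for every word $z$,
$$
\Pr[y=z]=q^{-n}(1+(q-1)\rho)^{F_0(z)}(1-\rho)^{n-F_0(z)}\le q^{-n}e^{\rho(qF_0(z)-n)}.
$$
Let $\lambda=\sqrt{n\log n}$. Since $\E F_0(y)\le n/q+k$, Hoeffding's bound shows that $F_0(y)>n/q+k+\lambda$ with probability at most $n^{-2}$. Summing the last display over the words $z\in A_1$ with $F_0(z)\le n/q+k+\lambda$, we obtain
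$$
\Pr[y\in A_1]\le\frac1n\,e^{qk(k+\lambda)/n}+n^{-2}.
$$
For large $n$ we have $k\le\lambda$ and $\eta\le2$. The exponent is then at most $1200q\eta$, and the exponential is $1+O(\eta)$. Substituting in (\ref{eq:push}) completes the proof.
\end{proof}

We now intersect a translate of an optimal code with $N_R(A)$ and join the words that remain.

\begin{mainagain} For fixed $q\ge2$ and $1\le R\le\sqrt{n/\log n}$, we have $M(n,R,q)\le(1+O(\eta))K_q(n,R)$.
\end{mainagain}
\begin{proof} We may assume that $n$ is large. Write $K=K_q(n,R)$ and $V=V(n,R)$. Let $\mathcal{C}$ be a covering code of radius $R$ and size $K$, and let $A$ be as in Proposition \ref{prop:domain}. The average of $|(\mathcal{C}+z)\cap N_R(A)|$ over $z\in\Sigma^n$ is $K\nu(N_R(A))$. So, for some $z$, the set $X=(\mathcal{C}+z)\cap N_R(A)$ satisfies
$$
|X|\le(1+O(\eta))K/n .
$$
The rotations of the words of $X$ form a covering code of radius $R$. Indeed, given $y$, choose $t$ with $\sigma^ty\in A$, and choose $c\in\mathcal{C}+z$ within distance $R$ of $\sigma^ty$. Then $c\in X$, and $\sigma^{-t}c$ is within distance $R$ of $y$.

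Apply Proposition \ref{prop:join} with $m=\lceil\log_q(n^4V)\rceil$. Since $V\le(qn)^R$, we have $m=O(R\log n)$, so $m\le n$ and $(m+1)/n=O(\eta)$. Also $2n^3q^{n-m}\le2q^n/(nV)\le2K/n$. Hence
$$
M(n,R,q)\le(n+m+1)\,\frac{(1+O(\eta))K}{n}+\frac{2K}{n}=(1+O(\eta))K. \qedhere
$$
\end{proof}

\section{The Limiting Density} \label{sec:limit}

Throughout this section $q$ is a prime power and $R$ is fixed. We show that one good code, even one that leaves a few words uncovered, produces good covering codes of all large lengths. Each coordinate of the given code is replaced by a long block. The given code decides which $R$ blocks to alter, and a Reed--Solomon check decides which symbol to alter in each. This use of an MDS code goes back to Blokhuis and Lam \cite{BL84}, and it is related to the $q^m$-concatenating constructions for linear codes (see \cite{DGMP11}). The point here is to allow blocks of every length.

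Write $e_i$ for the $i^{\textrm{th}}$ unit vector. Call a coloring $f$ of $\F_q^m$ with $Q$ colors \textit{complete} if, for every word $x$, every $a\in\F_q^\times$ and every color $c$, there is an $i$ with $f(x+ae_i)=c$. If such a coloring exists, call the pair $(m,Q)$ \textit{admissible}. The following lemma adapts the idea of Kabatyanskii and Panchenko \cite{KP88} of concatenating Hamming codes over two different fields.

\begin{lemma} \label{lem:color} For all large $m$ there is a prime $Q\ge(1-o(1))m$ such that $(m,Q)$ is admissible.
\end{lemma}
\begin{proof} We make four observations.
\begin{enumerate}
\item If $(m,Q)$ is admissible, so is $(m',Q')$ for $m'\ge m$ and $1\le Q'\le Q$. Ignore the extra coordinates and merge colors.
\item The pair $(q^r,q^r)$ is admissible. Index the coordinates by $h\in\F_q^r$ and take $f(x)=\sum_hx_hh$.
\item If $(m_1,Q_1)$ and $(m_2,Q_2)$ are admissible, so is $(m_1m_2,Q_1Q_2)$. Regard a word as an $m_1\times m_2$ matrix. Apply the first coloring to its vector of row sums and the second to its vector of column sums. Adding $a$ to entry $(i,j)$ adds $ae_i$ to the first vector and $ae_j$ to the second.
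\item If $p\le q^r$ is prime, $d\ge1$ and $\ell=(p^d-1)/(p-1)$, then $(q^r\ell,p^d)$ is admissible. By 1 and 2, there is a complete coloring $g:\F_q^{q^r}\to\F_p$. Let $u_1,\ldots,u_\ell$ span the one-dimensional subspaces of $\F_p^d$, and put $f(x^1,\ldots,x^\ell)=\sum_jg(x^j)u_j$. Given $x$, $a$ and $c$, write $c-f(x)=\beta u_j$ with $\beta\in\F_p$, and choose $i$ with $g(x^j+ae_i)=g(x^j)+\beta$.
\end{enumerate}
Fix $\varepsilon>0$. By the prime number theorem, there are an integer $r$ and a prime $p$ with $q<p\le q^r\le(1+\varepsilon)(p-1)$. By the observations, $(m,p^dq^s)$ is admissible whenever $d\ge1$, $s\ge0$ and $m\ge(1+\varepsilon)p^dq^s$. Since $\log_qp$ is irrational, its positive multiples are dense modulo $1$. Hence the ratio of consecutive numbers of the form $p^dq^s$ tends to $1$. For large $m$, one of them therefore lies between $m/(1+\varepsilon)^2$ and $m/(1+\varepsilon)$. By observation 1 and the prime number theorem, we may reduce it to a prime $Q\ge m/(1+\varepsilon)^3$. As $\varepsilon$ was arbitrary, the lemma follows.
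\end{proof}

Let $\kappa^*=\limsup_{n\to\infty}\kappa(n)$, which is finite by Corollary \ref{cor:ksv}. For $D\subset\F_q^k$ with $k\ge R$, put
$$
w(D)=\nu(D)\,\frac{(q-1)^Rk^R}{R!},
$$
and let $\delta(D)$ be the fraction of words in $\F_q^k$ that are not at distance \textit{exactly} $R$ from any word of $D$.

\begin{prop} \label{prop:blowup} For every such $D$ and every $0<\varepsilon<1$,
$$
\kappa^*\le(1-\varepsilon)^{-R}w(D)+\varepsilon^{-R}\delta(D)\,\kappa^* .
$$
Consequently, if $\delta(D_j)\to0$ and $w(D_j)\to w$ for some sequence of codes $D_j$, then $\kappa^*\le w$.
\end{prop}
\begin{proof} Let $n\to\infty$, and put $m=\lfloor(1-\varepsilon)n/k\rfloor$, $n_1=km$ and $n_2=n-n_1$. By Lemma \ref{lem:color}, there is a complete coloring $f:\F_q^m\to\F_Q$, where $Q\ge(1-o(1))m$ is prime. For large $n$ we have $Q\ge k$. Then any $R$ of the vectors $v_j=(1,j,\ldots,j^{R-1})$, $1\le j\le k$, form a basis of $\F_Q^R$.

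Write $x\in\F_q^{n_1}$ as $k$ blocks $x^1,\ldots,x^k$ of length $m$. Let $\pi(x)\in\F_q^k$ be the word whose $j^{\textrm{th}}$ symbol is the sum of the symbols of $x^j$, and let
$$
s(x)=\sum_{j=1}^kf(x^j)v_j\in\F_Q^R .
$$
All fibers of $\pi$ have the same size. So there is an $s_0\in\F_Q^R$ for which
$$
X=\{x:\ \pi(x)\in D,\ s(x)=s_0\}
$$
satisfies $\nu(X)\le\nu(D)Q^{-R}$.

Suppose that $\pi(x)$ is at distance exactly $R$ from a word of $D$. Write that word as $\pi(x)+\sum_{j\in S}a_je_j$, where $|S|=R$ and each $a_j$ is nonzero. Write also $s_0-s(x)=\sum_{j\in S}\beta_jv_j$. For each $j\in S$, completeness lets us add $a_j$ to a single symbol of $x^j$ so that the color of this block becomes $f(x^j)+\beta_j$. These $R$ changes move $x$ into $X$. Hence $\nu(N_R(X))\ge1-\delta(D)$.

Now apply Lemma \ref{lem:patch}. We have $V(n,R)\sim(q-1)^Rn^R/R!$ and $n/Q\le(1+o(1))k/(1-\varepsilon)$, so
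$$
\nu(X)V(n,R)\le(1+o(1))(1-\varepsilon)^{-R}w(D).
$$
Also $V(n,R)/V(n_2,R)\to\varepsilon^{-R}$ and $n_2\to\infty$. Taking the upper limit proves the inequality. For the last statement, let first $j\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}] Let $D$ be an optimal covering code of length $k$ and radius $R$. Every word counted by $\delta(D)$ lies in $N_{R-1}(D)$, so
$$
\delta(D)\le\kappa(k)\,\frac{V(k,R-1)}{V(k,R)}\longrightarrow0\qquad\text{as }k\to\infty .
$$
Moreover $w(D)=(1+o(1))\kappa(k)$. Let $k$ run through a sequence on which $\kappa(k)$ tends to its lower limit. Proposition \ref{prop:blowup} gives $\kappa^*\le\liminf_k\kappa(k)$, so $\kappa(n)$ converges. By Theorem \ref{thm:main}, $M(n,R,q)V(n,R)/q^n$ has the same limit.

For $R=1$, the Hamming codes give $\kappa(k)=1$ for infinitely many $k$, so $\mu_q(1)=1$. For $q=R=2$, we use the codes of Preparata \cite{Pre68}. For each $k=4^j-1$ with $j\ge2$, there is a binary code $D$ of length $k$, minimum distance $5$ and size $2^{k+1}/(k+1)^2$. The spheres of radius $2$ about its words are disjoint, so
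$$
1-\delta(D)=\frac{k(k-1)}{(k+1)^2}\to1\qquad\text{and}\qquad w(D)=\frac{k^2}{(k+1)^2}\to1 .
$$
Proposition \ref{prop:blowup} gives $\mu_2(2)\le1$, and the sphere-covering bound gives equality.
\end{proof}

\section{Bounds for Larger Radii} \label{sec:bounds}

Once $R$ exceeds a power of $n$, random strings are good enough for Theorem \ref{thm:range}. We only have to check that the windows close to a given word do not come in large clusters.

\begin{prop} \label{prop:random} Fix $0<\gamma<1-1/q$. For $1\le R\le\gamma n$ and $V=V(n,R)$, we have $M(n,R,q)=O_\gamma(q^n\log(nV)/V)$.
\end{prop}
\begin{proof} Put $\theta=1-1/q$, $\beta=(\theta+\gamma)/2$, $c=(\theta-\gamma)^2/2$ and $v=V/q^n$. Fix a word $y$. Take a uniformly random string of length $2n-1$, and let $E_t$, $1\le t\le n$, be the event that its $t^{\textrm{th}}$ window is within distance $R$ of $y$. Then $\Pr[E_t]=v$. We claim that
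\begin{equation} \label{eq:pair}
\Pr[E_t\wedge E_{t+d}]\le2ve^{-cd}\qquad(1\le t<t+d\le n).
\end{equation}
Given the $n-d$ symbols shared by the two windows, the two events are independent. Their conditional probabilities are $\psi(J)$ and $\psi(J')$, where $\psi(j)=\Pr[\mathrm{Bin}(d,\theta)\le R-j]$, and $J$, $J'$ count the disagreements of the shared symbols with the two corresponding parts of $y$. Both $J$ and $J'$ have distribution $\mathrm{Bin}(n-d,\theta)$. Let $B$ and $B'$ have distribution $\mathrm{Bin}(d,\theta)$, with $J,B,B'$ independent. By the Cauchy--Schwarz inequality,
\begin{align*}
\Pr[E_t\wedge E_{t+d}]&\le\E[\psi(J)^2]=\Pr[J+B\le R,\ J+B'\le R]\\
&\le\Pr[J+B\le R,\ B'<\beta d]+\Pr[J+B'\le R,\ B'\ge\beta d].
\end{align*}
The first term is at most $ve^{-cd}$, by independence and Hoeffding's bound. For the second, condition on $J+B'=u$, where $u\le R$. Then $B'$ is hypergeometric, with sample size $d$ and mean $ud/n\le\gamma d$. So this term is also at most $ve^{-cd}$, which proves (\ref{eq:pair}).

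Let $Z$ be the number of events $E_t$ that occur. Then $\E Z=nv$, and (\ref{eq:pair}) gives $\E Z^2\le C_1nv$ with $C_1$ depending only on $q$ and $\gamma$. Hence $\Pr[Z>0]\ge(\E Z)^2/\E Z^2\ge nv/C_1$. Concatenate $\lceil C_1\log(nV)/(nv)\rceil$ independent strings of this kind. The expected number of uncovered words is at most $q^n/(nV)=1/(nv)$. Choose an outcome with no more than this many, and append them. The total length is at most
$$
\frac{2C_1\log(nV)}{v}+2n+\frac1v .
$$
Finally, $v\le e^{-4cn}$ by Hoeffding's bound, so $n=O_\gamma(1/v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}] If $R\le\sqrt{n/\log n}$, then $\eta=O(1)$, and the result follows from Theorem \ref{thm:main} and Corollary \ref{cor:ksv}. Otherwise $n<R^4$, so $\log(nV)\le\log n+R\log(qn)=O(R\log2R)$, and Proposition \ref{prop:random} applies.
\end{proof}

For fixed $R$ there is an explicit constant which does not depend on $q$. It comes from the recursive inequality of \cite{KSV03} with a suitable choice of parameters.

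\begin{cor} \label{cor:explicit} For all $q\ge2$ and $R\ge3$,
$$
\limsup_{n\to\infty}\frac{M(n,R,q)V(n,R)}{q^n}\le\frac{R\log R+R\log\log R+\log R}{(1-1/R)(1-1/\log R)} .
$$
\end{cor}
\begin{proof} By Theorem \ref{thm:main}, the left side equals $\kappa^*=\limsup_n\kappa(n)$, which is finite. Lemma \ref{lem:patch}, with $n_2=\lfloor\varepsilon n\rfloor$, gives $\kappa^*\le\tau(1-\varepsilon)^{-R}+e^{-\tau}\varepsilon^{-R}\kappa^*$. Take $\varepsilon=1/(R\log R)$ and $\tau=R\log(1/\varepsilon)+\log R$. Then $e^{-\tau}\varepsilon^{-R}=1/R$ and $(1-\varepsilon)^R\ge1-1/\log R$.
\end{proof}

By Theorem \ref{thm:limit}, any infinite family of covering codes over a prime power alphabet bounds $M(n,R,q)$ for all large $n$. Table \ref{tab:bounds} compares some of the resulting constants with (\ref{eq:tv}). Its third row uses binary codes of radius $3$ with limiting density at most $1.35935$ \cite{DMPW26}. Its fourth row uses quaternary codes of radius $2$ with limiting density $9/8$ \cite{Mah26}.

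\begin{table}[!ht]
\begin{center}
\begin{tabular}{|c|c||c|c|} \hline
$q$ & $R$ & Bound (\ref{eq:tv}) & This paper \\ \hline\hline
prime power & $1$ & $2q(q-1)$ & $1$ (exact) \\ \hline
$2$ & $2$ & $32$ & $1$ (exact) \\ \hline
$2$ & $3$ & $216$ & $1.35935$ \\ \hline
$4$ & $2$ & $1152$ & $9/8$ \\ \hline
any & large & $2q^R(q-1)^RR^{R+1}/R!$ & $(1+o(1))R\log R$ \\ \hline
\end{tabular}
\caption{Upper bounds for $\limsup_n M(n,R,q)V(n,R)/q^n$} \label{tab:bounds}
\end{center}
\end{table}

\section{Remarks and Further Questions} \label{sec:remarks}

The strongest statement one could hope for is that $M(n,R,q)\sim q^n/V(n,R)$ for all fixed $q$ and $R$. We have proved this only when $R=1$ and $q$ is a prime power, and when $q=R=2$. By Theorem \ref{thm:main}, each remaining case is equivalent to the corresponding statement for ordinary covering codes. For prime powers $q$, Proposition \ref{prop:blowup} reduces it further. It would suffice to find, for infinitely many lengths $k$, a set of $(1+o(1))q^k/V(k,R)$ balls that covers all but $o(q^k)$ words. When $q$ is not a prime power, we do not know whether the limits in Theorem \ref{thm:limit} exist.

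Does $M(n,R,q)\sim K_q(n,R)$ hold for all $R=o(n)$? A new idea seems to be needed. For $q=2$, Harper's isoperimetric theorem \cite{Har66} shows that a set with $\nu(A)\ge1/n$ can have $\nu(N_R(A))=(1+o(1))/n$ only if $R=o(\sqrt{n/\log n})$. So the range of Proposition \ref{prop:domain} cannot be extended.

Finally, the construction of \cite{TV26} is explicit, while ours relies on averaging and on a given covering code. It would be interesting to generate strings of length $(1+o(1))q^n/((q-1)n)$ and radius $1$ by an efficient successor rule, as can be done for de Bruijn cycles.

\end{document}
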